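\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Det}{\mathit{Det}}
\newcommand{\Per}{\mathit{Per}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\PGl}{PGL}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

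\begin{document}

\title{{\bf Permanent versus determinant:\\ via multiplicities, up to $\sqrt2\,m$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiplicity obstruction is an irreducible representation that occurs more often
in the coordinate ring of the orbit closure of the padded $m\times m$ permanent than
in that of the $n\times n$ determinant. We prove that such obstructions exist whenever
$m<n\le\sqrt2\,(m-8)$. All sufficiently divisible multiples of the partition
$(4n-3m,m,m,m)$ are examples, and a Kronecker coefficient certifies this.
For obstructions that survive stretching, this range is optimal up to an additive
constant: if $m\ge16$ and $n\ge\sqrt2\,m+1$, then the third row of every multiplicity
obstruction is bounded in terms of~$n$. Along the way we show that the holes of the
monoid of the determinant with at most $n(n+1)/2$ rows have a bounded third row.
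\end{abstract}

\section{Introduction}

The {\em determinantal complexity} $\dc(f)$ of a complex polynomial $f$ is the least size
of a matrix of affine linear forms with determinant~$f$. Valiant~\cite{Val} asked how fast
this number grows for the permanent $\per_m$ of an $m\times m$ matrix of variables.

Mulmuley and Sohoni~\cite{gct1,gct2} proposed to approach the question through the
representation theory of $G:=\Gl_{n^2}(\C)$, which acts by substitution on the space
$\Pol_n(\C^{n^2})$ of forms of degree~$n$. Let $n>m$. We write $\Det_n$ for the orbit closure
of the $n\times n$ determinant and $\Per_{n,m}$ for the orbit closure of the
{\em padded permanent} $Y^{n-m}\per_m$, where $Y$ is a new variable.
For a closed $G$-invariant set $Z$ of forms and a partition~$\la$, let $\mult_\la(Z)$ be the
multiplicity of the irreducible module $V_G(\la)^*$ in the coordinate ring $\Oh(Z)$.
A partition $\la$ is a {\em multiplicity obstruction} if
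\[
 \mult_\la(\Det_n)<\mult_\la(\Per_{n,m}).
\]
Such a partition rules out an equivariant surjection $\Oh(\Det_n)\to\Oh(\Per_{n,m})$.
It therefore proves $\Per_{n,m}\not\subseteq\Det_n$ and $\dc(\per_m)>n$.
If the left-hand side is zero, then $\la$ is an {\em occurrence obstruction}.

The symmetries of the determinant provide the upper bound
\begin{equation}\label{eq:kron}
 \mult_\la(\Det_n)\le g(\la,n\times d,n\times d),\qquad |\la|=nd,
\end{equation}
see~\cite{gct2,BLMW}. Here $g$ is the Kronecker coefficient, $|\la|$ is the size of~$\la$,
and $n\times d$ is the partition with $n$ rows of length~$d$. We write $\ell(\la)$ for
the number of rows of~$\la$.

For irreducible $Z$, the partitions with $\mult_\la(Z)>0$ form a finitely generated
monoid~$S(Z)$. Its {\em saturation} is the intersection of the group and the rational cone
that it generates. The elements of the saturation outside $S(Z)$ are the {\em holes}.
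B\"urgisser, Ikenmeyer, and H\"uttenhain~\cite{BIH} showed that for $n>m^2$ all occurrence
obstructions are holes of $S(\Det_n)$. So an occurrence obstruction cannot remain one under
all stretchings $\la\mapsto k\la$. Later, B\"urgisser, Ikenmeyer, and Panova~\cite{BIP} proved
that there are no occurrence obstructions at all for $n\ge m^{25}$. Neither result applies to
multiplicities. On the other hand, to our knowledge, no multiplicity obstruction has been
found for the padded permanent.

Our main result is that multiplicity obstructions exist.

\begin{theorem}\label{th:exist}
Suppose that $m<n\le\sqrt2\,(m-8)$.
\begin{enumerate}
\item There is $k_0\ge1$ such that, for every positive multiple $k$ of $k_0$, the partition
$\la=k\cdot(4n-3m,m,m,m)$ and the degree $d=4k$ satisfy
\begin{equation}\label{eq:obstr}
 g(\la,n\times d,n\times d)<\mult_\la(\Per_{n,m}).
\end{equation}
In particular, $\la$ is a multiplicity obstruction.
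\item If $n\le(\sqrt2-\e)(m-8)$ with $\e>0$, then for every $d\ge m^{8/\e}$ some partition
$\la$ of $nd$ with at most four rows satisfies~\eqref{eq:obstr}.
\end{enumerate}
\end{theorem}

The range of $n$ is nonempty for all $m\ge30$. The reason behind the theorem is that the
surfaces in $\PP^3$ defined by $m\times m$ permanents depend on $4m^2-O(m)$ parameters, while
those defined by $n\times n$ determinants depend on only $2n^2+1$ parameters.

Our second result shows that the constant $\sqrt2$ belongs to the problem and not to this proof.

\begin{theorem}\label{th:barrier}
Suppose that $m\ge16$ and $n\ge\sqrt2\,m+1$. There is a number $B=B(n)$ such that every
multiplicity obstruction $\la$ satisfies $\la_3\le B$. Moreover, every multiplicity
obstruction with $\la_2>B$ is an occurrence obstruction.
\end{theorem}

Let us call $\la$ an {\em asymptotic obstruction} if $k\la$ is a multiplicity obstruction for
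infinitely many~$k$. Partitions with at most two rows are never obstructions, because all binary
forms are determinants. So the two theorems determine the strength of asymptotic obstructions.

\begin{corollary}\label{cor:threshold}
For $m\ge30$, the largest $n$ that admits an asymptotic obstruction lies between
$\sqrt2\,m-13$ and $\sqrt2\,m+1$.
\end{corollary}

The proof of Theorem~\ref{th:barrier} requires us to locate the holes of $S(\Det_n)$.

\begin{theorem}\label{th:holes}
For $n\ge23$ there is a number $B=B(n)$ such that $S(\Det_n)$ contains every partition $\la$ with
\[
 \ell(\la)\le n(n+1)/2,\qquad |\la|\equiv0\bmod n,\qquad \la_3>B.
\]
The saturation of $S(\Det_n)$ contains all $\la$ satisfying the first two conditions.
\end{theorem}

In the first assertion, the bound on the number of rows is optimal, and $\la_3$ cannot be
replaced by $\la_2$; see Proposition~\ref{pro:sharp}. The theorem also shows that, for large~$k$,
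the partitions in Theorem~\ref{th:exist}(1) are not occurrence obstructions.

\subsection{Related work}

Multiplicity obstructions have been constructed for simpler pairs of varieties.
D\"orfler, Ikenmeyer, and Panova~\cite{DIP} separated power sums from products of linear forms,
and they found cases in which occurrence obstructions cannot do this.
Ikenmeyer and Kandasamy~\cite{IK} obtained such a separation from the symmetry groups;
see also~\cite{DGIJL}. For the determinant, Ikenmeyer and Panova~\cite{IP} proved that the
{\em vanishing} of the Kronecker coefficients in~\eqref{eq:kron} cannot give superpolynomial bounds.

The earlier work closest to Theorem~\ref{th:barrier} is due to Christandl, Doran, and
Walter~\cite{CDW}. They studied the growth of multiplicities by means of Duistermaat--Heckman
measures and found that these do not directly yield obstructions beyond those coming from moment
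polytopes. Such a measure does not see a wall of the Weyl chamber. The partitions of
Theorem~\ref{th:exist} lie on a wall, along which the multiplicities of the permanent grow faster
than those of the determinant. Theorem~\ref{th:barrier} covers all walls.

The last assertion of Theorem~\ref{th:holes} was proved in~\cite{BIH} for $\ell(\la)\le n$.
In the same range and for even~$n$, Kumar~\cite{Kum} derived $n\la\in S(\Det_n)$ from the
Alon--Tarsi conjecture. Both proofs use products of linear forms, and these cannot account for
more than $n$ rows. We use general linear sections of the determinant instead.
Their study goes back to Dickson~\cite{Dic}, and we rely on the following result.

\begin{theorem}[Reichstein and Vistoli~\cite{RV}]\label{th:RV}
For $i\ge4$, the hypersurfaces in $\PP^{i-1}$ defined by determinants of $n\times n$ matrices
of linear forms make up an irreducible family of dimension $(i-2)n^2+1$.
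\end{theorem}

Theorem~\ref{th:exist} does not improve the lower bound on $\dc(\per_m)$. A bound of about
$\sqrt2\,m$ was obtained by other methods by Meshulam~\cite{Mes} and Cai~\cite{Cai}.
The noncontainment $\Per_{n,m}\not\subseteq\Det_n$ is known for $n<m^2/2$~\cite{MR,LMR}, and a
recent preprint~\cite{OAI} gives a cubic bound. Our point is that the method of Mulmuley and Sohoni
can be carried out for the problem it was designed for. Corollary~\ref{cor:threshold} adds that
its asymptotic form stops long before the containment becomes true.

We have no explicit bound for $B$, and we do not exclude obstructions with a short third row
beyond the threshold. So the following remains open.

\begin{problem}
For large $m$, is there any multiplicity obstruction with $n\ge\sqrt2\,m+1$?
\end{problem}

\section{Preliminaries}

Let $Z\ne\{0\}$ be an irreducible closed $G$-invariant subset of $\Pol_n(\C^{n^2})$.
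We write $f\circ b$ for the form $x\mapsto f(bx)$. We call $F\in\Oh(Z)$ a
{\em highest weight vector} of weight $\la$ if
\[
 F(f\circ b)=F(f)\prod_j b_{jj}^{\la_j}
\]
for all invertible upper triangular matrices~$b$. These functions form a space of dimension
$\mult_\la(Z)$, and weights add under multiplication.

The ring $\Oh(Z)$ is generated by the functions $c_\alpha$, where $c_\alpha(f)$ is the coefficient
of $x^\alpha$ in~$f$. The function $c_\alpha$ has weight $\alpha$ for the diagonal matrices.
Its {\em level} is the largest $j$ with $\alpha_j>0$. Let $Z^{(i)}\subseteq\Pol_n(\C^i)$ be the
closure of the set of restrictions of the forms in $Z$ to the first $i$ coordinates, and put
\[
 \delta_i(Z):=\dim Z^{(i)}.
\]
Then $\Oh(Z^{(i)})$ is the subalgebra of $\Oh(Z)$ generated by the $c_\alpha$ of level at most~$i$.
Hence $\delta_i(Z)$ is nondecreasing in~$i$, and
\begin{equation}\label{eq:inherit}
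 \mult_\la(Z)=\mult_\la(Z^{(i)})\quad\mbox{if }\ell(\la)\le i,
\end{equation}
where the right-hand side refers to $\Gl_i$. Let $\omega_i$ be the partition consisting of one
column of length~$i$. The highest weight vectors of weight $E\omega_i$ are the $\Sl_i$-invariants
of degree $Ei/n$ on $Z^{(i)}$.

A form $f$ in $i\ge2$ variables is {\em stable} if its $\Sl_i$-orbit is closed and its stabilizer
in $\Sl_i$ is finite. We need the following standard facts, cf.~\cite{MFK,Luna}.
\begin{itemize}
\item[(S1)] The stable forms make up an open set. If an irreducible closed invariant set $X$
contains a stable form, then $\Oh(X)^{\Sl_i}$ has transcendence degree $\dim X-i^2+1$.
\item[(S2)] If $f$ is stable, then $p(f)\ne0$ for some homogeneous invariant $p$ of positive degree.
For every such $p$, the $\Gl_i$-orbit of $f$ is closed in $\{p\ne0\}$. The stabilizer $H$ of $f$
in $\Gl_i$ is finite. By Luna's slice theorem, the stabilizers of all forms in a Zariski
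neighbourhood of $f$ are conjugate to subgroups of~$H$.
\item[(S3)] A product of more than $i$ linear forms, any $i$ of which are independent, is stable.
This follows from the Hilbert--Mumford criterion.
\end{itemize}

Let $R$ be an algebra with a rational $\Gl_i$-action and let $\nu\ne0$ be a partition.
We denote by $R_{[\nu]}$ the graded algebra whose $k$th part consists of the highest weight vectors
of weight~$k\nu$. The next lemma is a variant of~\cite[Prop.~1]{BIH}.

\begin{lemma}\label{le:integral}
If $R\subseteq R'$ is an integral extension of such algebras, then $R'_{[\nu]}$ is integral
over $R_{[\nu]}$.
\end{lemma}

\begin{proof}
Equip $C:=\bigoplus_kV_{\Gl_i}(k\nu)$ with the Cartan product. The transfer
principle~\cite[\S9]{Gro} identifies $R_{[\nu]}$ with $(R\ot C)^{\Gl_i}$, and likewise for~$R'$.
An invariant in $R'\ot C$ satisfies a monic equation over $R\ot C$. The Reynolds operator turns
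this into a monic equation with invariant coefficients.
\end{proof}

We now estimate multiplicities in terms of the dimensions $\delta_i(Z)$. The rows of $\la$ may have
very different orders of magnitude, so we work with the ratios
\[
 q_i(\la):=\frac{\la_i+1}{\la_{i+1}+1}\ \ge\ 1.
\]

\begin{proposition}\label{pro:growth}
Fix $Z$ and $2\le\ell\le n^2$.
\begin{enumerate}
\item There is $C>0$ such that all $\la$ with $\ell(\la)\le\ell$ satisfy
\[
 \mult_\la(Z)\le C\prod_{i=2}^\ell q_i(\la)^{\delta_i(Z)}.
\]
\item Suppose that $Z^{(i)}$ contains a stable form for $2\le i\le\ell$. Let
$0\le e_2\le\cdots\le e_\ell$ be integers with $e_i\le\delta_i(Z)-i^2$.
There is $c>0$ such that all $\la\in S(Z)$ with $\ell(\la)\le\ell$ satisfy
\[
 \mult_\la(Z)\ge c\prod_{i=2}^\ell q_i(\la)^{e_i}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a monomial order on the polynomial ring in the $c_\alpha$ of level at most~$\ell$.
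The standard monomials form a basis of $\Oh(Z^{(\ell)})$ consisting of weight vectors.
So it suffices to count those of weight~$\la$. The set of standard monomials is a finite union
of sets of the form
\[
 u\cdot\{\mbox{all monomials in }\sigma\},
\]
where $u$ is a monomial and $\sigma$ is a set of variables. Consider one of these sets.
All monomials in $\sigma$ are standard, so $\sigma$ is algebraically independent in $\Oh(Z)$.
If $\sigma$ contains $s_i$ variables of level~$i$, we therefore have $s_2+\cdots+s_i\le\delta_i(Z)$.

In a monomial of weight $\la$, a variable of level $i$ has exponent at most~$\la_i$.
There is only one variable of level one, and its exponent is determined by $\la$ and the
other exponents. Hence our set contains at most
\[
 \prod_{i=2}^\ell(\la_i+1)^{s_i}=\prod_{i=2}^\ell q_i(\la)^{s_2+\cdots+s_i}
 \le\prod_{i=2}^\ell q_i(\la)^{\delta_i(Z)}
\]
monomials of weight $\la$.

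(2) For $2\le i\le\ell$, fact (S1) provides algebraically independent homogeneous $\Sl_i$-invariants
$p_{i,0},\ldots,p_{i,e_i}$ on $Z^{(i)}$. After passing to powers, we may assume that they have
weight $E\omega_i$, where $E$ is a multiple of $n$ that does not depend on~$i$.
Let $p_{1,0}$ be the power of the coefficient of $x_1^n$ that has weight $E\omega_1$.

Write $\la$ as an $\N$-linear combination of a fixed finite set of generators of $S(Z)$ and reduce the
coefficients modulo~$E$. This gives
\[
 \la=\rho+E\sum_{j=1}^\ell\kappa_j\omega_j,\qquad\kappa_j\in\N,
\]
where $\rho\in S(Z)$ lies in a finite set independent of~$\la$. Multiplying a nonzero highest weight
vector of weight $\rho$ by $\prod_jp_{j,0}^{\kappa_j}$, we obtain one of weight~$\la$. Call it~$F$.

Put $M_i:=\max_{j\ge i}\kappa_j$ and $M_{\ell+1}:=0$. The numbers $M_i+1$ and $\la_i+1$ agree up to
a bounded factor. Let $i_1<\cdots<i_t$ be the indices $i\ge2$ with $M_i>M_{i+1}$.
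At these indices we have $\kappa_i=M_i$. For each $i$, the $e_i$ quotients $p_{i,j}/p_{i,0}$ with
$j\ge1$ are algebraically independent. By the exchange property, we can successively choose sets
$T_s$ of such quotients with $i=i_s$, so that $T_1\cup\cdots\cup T_s$ is a disjoint union consisting of
$e_{i_s}$ algebraically independent elements.

Multiply $F$ by any monomial in these quotients that has degree at most $\kappa_{i_s}$ in $T_s$
for every~$s$. The result lies in $\Oh(Z)$ and is a highest weight vector of weight~$\la$.
The vectors so obtained are linearly independent. Hence
\[
 \mult_\la(Z)\ge\prod_{s=1}^t\binom{M_{i_s}+|T_s|}{|T_s|}
 \ge\frac1{e_\ell!}\prod_{s=1}^t(M_{i_s}+1)^{|T_s|}
 =\frac1{e_\ell!}\prod_{i=2}^\ell\Big(\frac{M_i+1}{M_{i+1}+1}\Big)^{e_i},
\]
which implies the assertion.
\end{proof}

\begin{example}
Let $Z$ be the space of all forms of degree $n\ge3$ and $\ell=2$. Then $\delta_2(Z)=n+1$.
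So the nonzero plethysm coefficients with two rows lie between $c(\la_2+1)^{n-3}$ and
$C(\la_2+1)^{n+1}$. The lower exponent is attained for $\la_1=\la_2$, because the ring of invariants
of binary forms has dimension $n-2$.
\end{example}

\section{Proofs}

We begin with the dimension count for permanents. Let $Q_m\subseteq\Pol_m(\C^4)$ be the closure of
the set of permanents of $m\times m$ matrices of linear forms in four variables.
We shall compute a tangent space at a matrix with two equal rows and two equal columns.

\begin{proposition}\label{pro:dim-per}
We have $\dim Q_m\ge4(m-6)(m-9)$ for $m\ge10$.
\end{proposition}

\begin{proof}
Put $J:=\{1,\ldots,m-2\}$ and $I:=\{1,\ldots,s\}$, where $s:=m-6$. Choose linear forms
$z_l,a_l,b_l$ for $l\in J$ such that any four of these $3(m-2)$ forms are linearly independent. Consider
\[
 A:=\begin{pmatrix}
 z_1&&&b_1&b_1\\
 &\ddots&&\vdots&\vdots\\
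 &&z_{m-2}&b_{m-2}&b_{m-2}\\
 a_1&\cdots&a_{m-2}&0&0\\
 a_1&\cdots&a_{m-2}&0&0
 \end{pmatrix}.
\]
We write $\hat z_{ij}$ and $\hat z_{ijk}$ for the product of all $z_l$ except those with the listed indices.

For distinct $i,j\in I$, let $P_{ij}$ be the permanent of $A$ with row $i$ and column $j$ deleted.
In a nonzero term of $P_{ij}$, the last two columns are matched with row $j$ and one further row
$k\in J$. The last two rows are then matched with the columns $i$ and~$k$. Thus
\[
 P_{ij}=4\,a_ib_j\sum_{k\in J\setminus\{i,j\}}a_kb_k\,\hat z_{ijk}.
\]
The image of the differential of the permanent map at $A$ contains all sums $\sum u_{ij}P_{ij}$,
where the $u_{ij}$ are linear forms indexed by distinct $i,j\in I$. These tuples $(u_{ij})$ form a space
of dimension $4s(s-1)$. We shall show that the solutions of
\begin{equation}\label{eq:syz}
 \sum_{i\ne j}u_{ij}P_{ij}=0
\end{equation}
form a space of dimension at most $8s$. The differential then has rank at least $4s(s-3)$, as required.

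Let $\Lambda_{ij}\subseteq\PP^3$ be the line $z_i=z_j=0$. Fix distinct $i,j\in I$ and one of the four
indices $k\in J\setminus I$. At the point $z_i=z_j=z_k=0$, the only product with three omitted factors
that does not vanish is $\hat z_{ijk}$. So \eqref{eq:syz} shows that the cubic
\[
 u_{ij}a_ib_j+u_{ji}a_jb_i
\]
vanishes at this point. It thus has four distinct zeros on $\Lambda_{ij}$ and vanishes on the whole line.
The quadrics $a_ib_j$ and $a_jb_i$ are coprime on $\Lambda_{ij}$, so the linear form $u_{ij}$ vanishes there.
Hence there are unique scalars with
\[
 u_{ij}=\alpha_{ij}z_i+\beta_{ij}z_j .
\]

We now impose the $8s$ linear conditions
\begin{equation}\label{eq:cond}
 \sum_{i\in I\setminus\{j\}}\alpha_{ij}a_i=0,\qquad
 \sum_{i\in I\setminus\{j\}}\beta_{ji}b_i=0\qquad(j\in I)
\end{equation}
and show that they force all $u_{ij}$ to be zero. Equation~\eqref{eq:syz} reads
\[
 \sum_{i\ne j}\ \sum_{k\in J\setminus\{i,j\}}a_ib_ja_kb_k\,
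 (\alpha_{ij}\hat z_{jk}+\beta_{ij}\hat z_{ik})=0 .
\]
Fix distinct $j,k\in I$ and restrict to $\Lambda_{jk}$. Only the terms containing $\hat z_{jk}$ survive.
After dividing by $\hat z_{jk}$ we get
\[
 \sum_{i\in I\setminus\{j,k\}}\Big(b_jb_k\,(\alpha_{ij}a_k+\alpha_{ik}a_j)\,a_i
 +a_ja_k\,(\beta_{ji}b_k+\beta_{ki}b_j)\,b_i\Big)=0\quad\mbox{on }\Lambda_{jk}.
\]
By \eqref{eq:cond}, this is equivalent to
\[
 b_jb_k\,(\alpha_{kj}a_k^2+\alpha_{jk}a_j^2)+a_ja_k\,(\beta_{jk}b_k^2+\beta_{kj}b_j^2)=0
 \quad\mbox{on }\Lambda_{jk}.
\]
The forms $a_j,a_k,b_j,b_k$ have distinct zeros on this line. Evaluating at the zero of $a_j$ gives
$\alpha_{kj}=0$, and evaluating at the zero of $b_j$ gives $\beta_{jk}=0$.
\end{proof}

\begin{lemma}\label{le:kron}
With $e:=2n^2+n$, we have
\[
 \sum_{|\la|=nd,\ \ell(\la)\le4}g(\la,n\times d,n\times d)\,\dim V_{\Gl_4}(\la)\le\binom{nd+e}{e}.
\]
\end{lemma}

\begin{proof}
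By Schur--Weyl duality, the left-hand side is the dimension of the space of
$\Sl_n\times\Sl_n$-invariants of degree $nd$ of four $n\times n$ matrices. This group moves a general
quadruple to one whose first matrix is scalar and whose second matrix is diagonal.
So an invariant is determined by its restriction to a linear space of dimension $1+n+2n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
The hypothesis implies $m\ge28$. Put $r:=4(m-6)(m-9)$ and $e:=2n^2+n$.
Since $r=4(m-8)^2+4m-40$ and $n<2m$, we have
\begin{equation}\label{eq:gap}
 r-e\ >\ 4(m-8)^2-2n^2+16\ \ge\ 16 .
\end{equation}
The variety $\Per_{n,m}^{(4)}$ is the closure of the set of products $y^{n-m}h$, where $y$ is a linear
form and $h\in Q_m$. Let $R$ be its coordinate ring.

(1) Following Kadish and Landsberg~\cite{KL}, we pull back along $(y,h)\mapsto y^{n-m}h$.
This embeds $R$ into
\[
 R':=\bigoplus_{d\in\N}\Oh(\Pol_1(\C^4))_{(n-m)d}\ot\Oh(Q_m)_d ,
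\]
a homogeneous coordinate ring of $\PP^3\times\PP(Q_m)$. A product of nonzero forms is nonzero, so the
elements of degree one in $R$ have no common zero on this variety. Hence $R'$ is finite over~$R$.

Put $\nu:=(4n-3m,m,m,m)$, and let $y_1$ be the coefficient of $x_1$ in~$y$. If $p$ is an
$\Sl_4$-invariant of degree $4k$ on $Q_m$, then $y_1^{4k(n-m)}p(h)\in R'$ is a highest weight vector of
weight $4k(n-m)\omega_1+km\,\omega_4=k\nu$. Diagonal matrices show that $Q_m$ contains all products of
$m$ linear forms. By (S3), (S1), and Proposition~\ref{pro:dim-per}, the algebra $R'_{[\nu]}$ therefore has
transcendence degree at least $r-15$. By Lemma~\ref{le:integral}, so does $R_{[\nu]}$.

Choose $r-15$ algebraically independent homogeneous elements of $R_{[\nu]}$. After passing to powers,
they have the same weight $k_1\nu$. Their monomials of degree $t$ and \eqref{eq:inherit} show that
\[
 \mult_{tk_1\nu}(\Per_{n,m})\ge\binom{t+r-16}{r-16}.
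\]
By Lemma~\ref{le:kron}, the corresponding Kronecker coefficient is $O(t^e)$. Since $r-16>e$, the
inequality~\eqref{eq:obstr} holds for all $t\ge t_0$, say. We take $k_0:=t_0k_1$.

(2) The algebra $R$ is generated in degree one and has dimension at least~$r$. Thus
\[
 \sum_{|\la|=nd,\ \ell(\la)\le4}\mult_\la(\Per_{n,m})\,\dim V_{\Gl_4}(\la)=\dim R_d
 \ge\binom{d+r-1}{r-1}\ge\Big(\frac dr\Big)^{r-1}.
\]
The bound in Lemma~\ref{le:kron} is at most $(2nd)^e$. So some $\la$ satisfies~\eqref{eq:obstr} as soon as
$d^{\,r-1-e}>r^r(2n)^e$. Since $e<r\le4m^2$ and $2n\le3m$, the right-hand side is at most
$(12m^3)^{4m^2}<m^{16m^2}$. The assumption $n>m$ forces $\e<\sqrt2-1$, so \eqref{eq:gap} gives
\[
 r-1-e\ge2\e(2\sqrt2-\e)(m-8)^2\ge4\e(m-8)^2\ge2\e m^2 .
\]
Hence every $d\ge m^{8/\e}$ will do.
\end{proof}

We turn to lower bounds for the multiplicities of the determinant. From now on we assume $n\ge23$ and write
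\[
 L:=n(n+1)/2,\qquad X_i:=\Det_n^{(i)} .
\]
So $X_i$ is the closure of the set of forms $\det A(x)$, where $A(x)=x_1A_1+\cdots+x_iA_i$ with
$n\times n$ matrices~$A_j$. Let $C(A)\subseteq\Pol_{n-1}(\C^i)$ be the span of the cofactors of~$A(x)$.
The following lemma is classical, cf.~\cite{Dic,Bea}.

\begin{lemma}\label{le:cofactor}
For $i\ge3$ and general $A$ we have $\dim C(A)\ge L$. Moreover, $X_i=\Pol_n(\C^i)$ for $i\le3$.
\end{lemma}

\begin{proof}
By restriction, it suffices to treat $i=3$. Take general linear forms $z_0,\ldots,z_n$. Let $A(x)$ have
the diagonal entries $z_1,\ldots,z_n$, and let all other entries be $\e z_0$. As $\e\to0$, the leading terms
of the cofactors are, up to sign, all products of $n-1$ of the forms $z_0,\ldots,z_n$.
These $L$ products are linearly independent, as one sees by evaluating at the points $z_j=z_k=0$.
Thus $C(A)=\Pol_{n-1}(\C^3)$ for general~$A$, and the differential of $A\mapsto\det A(x)$ is surjective.
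\end{proof}

In order to apply Proposition~\ref{pro:growth}(2), we need stable forms in~$X_i$. For $i\ge5$ all
determinantal hypersurfaces are singular, and for $i\ge n$ products of linear forms do not help.
We use symmetry to prove that an orbit is closed, as is done in~\cite{gct1,BI}.

\begin{proposition}\label{pro:stable}
For $2\le i\le(n-2)^2$, and in particular for $2\le i\le L$, the variety $X_i$ contains a stable form.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the cyclic shift matrix of size $n$ and $D:=\mathrm{diag}(1,\zeta,\ldots,\zeta^{n-1})$,
where $\zeta$ is a primitive $n$th root of unity. For $a\in K:=(\Z/n)^2$ put $W_a:=\Sigma^{a_1}D^{a_2}$.
Then $W_aW_b$ is a nonzero multiple of $W_{a+b}$, and $\tr W_a\ne0$ iff $a=0$.
Choose a set $T\subseteq\{0,\ldots,n-3\}^2$ of size $i$ that is closed under decreasing coordinates.
We index the variables by $T$ and put
\[
 A(x):=\sum_{a\in T}x_aW_a,\qquad f:=\det A(x).
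\]
For each character $\chi$ of $K$, the substitution $x_a\mapsto\chi(a)x_a$ amounts to conjugating $A(x)$
by some~$W_b$. So the group $\Gamma$ of these substitutions fixes~$f$.

We first show that the orbit of $f$ is closed. Fix a unitarily invariant inner product on the space of forms.
Every monomial $x_a^n$ occurs in~$f$. Hence the norm attains a minimum on the orbit of $f$ under the diagonal
torus of $\Sl_i$, say at~$f'$. The form $f'$ is again fixed by~$\Gamma$. The linear functional
$\xi\mapsto\langle\xi f',f'\rangle$ on the Lie algebra of $\Sl_i$ vanishes on diagonal matrices by minimality.
It is $\Gamma$-invariant, so it also vanishes on the off-diagonal matrix units, on which $\Gamma$ acts by
nontrivial characters. By the Kempf--Ness theorem~\cite{KN}, the orbit is closed.

It remains to show that the Lie algebra of the stabilizer of $f$ is zero. It is spanned by eigenvectors $\xi$
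of~$\Gamma$. For such a $\xi$ there are $\gamma\in K$ and scalars $t_a$ with
\[
 A(\xi x)=\sum_{a\in T}t_ax_aW_aW_\gamma,\qquad t_a=0\mbox{ unless }a+\gamma\in T.
\]
We put $t_a:=0$ for $a\notin T$. The condition on $\xi$ is $\tr(A(x)^{-1}A(\xi x))=0$.
Fix $a\in T$, set $x_a=1$, and write $U_b:=W_a^{-1}W_b$. The condition becomes
\begin{equation}\label{eq:expand}
 t_a\tr W_\gamma+\tr\Big(\Big(1+\sum_{b\ne a}x_bU_b\Big)^{-1}\sum_{b\ne a}(t_b-t_a)\,x_bU_bW_\gamma\Big)=0,
\end{equation}
which we read as an identity of power series. If $\gamma=0$, its constant term gives $t_a=0$.

Now let $\gamma\ne0$. The linear terms of \eqref{eq:expand} give $t_{a-\gamma}=t_a$ whenever
$a,a-\gamma\in T$. So $t_a\ne0$ implies $t_{a+\gamma}=t_a$. It follows that $t$ is constant on each coset
of $\langle\gamma\rangle$ in~$K$. Next, let $b,b'\in T\setminus\{a\}$ be distinct with $b+b'=2a-\gamma$.
The coefficient of $x_bx_{b'}$ gives
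\[
 (t_{b'}-t_a)\tr(U_bU_{b'}W_\gamma)+(t_b-t_a)\tr(U_{b'}U_bW_\gamma)=0,
\]
and both traces are nonzero. We conclude that for distinct $a,b\in T$
\begin{equation}\label{eq:rule}
 t_a=t_b=0\ \Longrightarrow\ t_{2a-b}=t_{2a-b-\gamma}=0 .
\end{equation}
(This is trivial if $2a-b-\gamma$ equals $a$ or $b$ or lies outside~$T$.)

Suppose that $t$ is nonzero on some coset. By symmetry we may assume $\gamma_2\ne0$.
Put $h:=\gcd(\gamma_2,n)\le n/2$. The second coordinates of the points of any coset fill a residue class
modulo~$h$. A coset on which $t\ne0$ lies in $T$, so its class contains neither $n-2$ nor $n-1$.
Hence $h\ge3$, and $t$ vanishes at all points with second coordinate $h-2$ or $h-1$.
On the other hand, there is a point $(u,v)$ with $t_{(u,v)}\ne0$ and $v\ge n-h\ge h$.
The set $T$ contains $(u,0),\ldots,(u,v)$. Applying \eqref{eq:rule} repeatedly, starting from $(u,h-2)$ and
$(u,h-1)$, we obtain $t_{(u,v)}=0$. This contradiction shows that $\xi=0$.
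\end{proof}

Every form of degree $n$ is fixed by the group $\mu_n$ of scalar matrices of order dividing~$n$.
To control the holes, we must exclude all further symmetries. As usual, {\em very general} means
outside a countable union of proper closed subsets.

\begin{proposition}\label{pro:rigid}
Let $3\le i\le L$. For very general $A$, the form $\det A(x)\in X_i$ is stable and its stabilizer in
$\Gl_i$ equals~$\mu_n$.
\end{proposition}

We first prove the corresponding statement for spaces of matrices. Let $\Theta\subseteq\PGl(\C^{n\times n})$
be the group given by the maps $M\mapsto PMQ$ and $M\mapsto PM^TQ$ with $P,Q\in\Gl_n$.
It has dimension $2n^2-2$.

\begin{lemma}\label{le:grass}
Let $11\le i\le n^2-11$. A very general subspace of $\C^{n\times n}$ of dimension $i$ is not preserved by
any nontrivial element of finite order of~$\Theta$.
\end{lemma}

\begin{proof}
Represent such an element by a linear map $\theta$ of finite order. Let $\delta>0$ be the codimension
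of a largest eigenspace of~$\theta$.

We claim that the conjugacy class of the element has dimension at most~$5\delta$. Suppose first that
$\theta(M)=PMQ$, and let $n-p$ be the largest multiplicity of an eigenvalue of~$P$. Then $\delta\ge np$,
and the class of $P$ has dimension at most $n^2-(n-p)^2\le2\delta$. The same holds for~$Q$.
Otherwise, $\theta$ is conjugate to a map $M\mapsto M^TR$. This map has trace $\tr R$, and its square is
$M\mapsto R^TMR$. So the eigenvalues of $R$ have modulus one, and $n^2-2\delta\le|\tr\theta|\le n$.
This gives $\dim\Theta\le5\delta$ and proves the claim.

Put $j:=n^2-i$. A $\theta$-invariant subspace meets the eigenspaces of $\theta$ in subspaces of some
dimensions $a_s$ and codimensions $b_s$, with $\sum a_s=i$ and $\sum b_s=j$. The subspaces with given
numbers $a_s$ form a family of dimension $\sum a_sb_s$. Put $w_s:=\frac12(a_s/i+b_s/j)$, and let $w=w_{s_0}$
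be the largest of these numbers. Since $\sum w_s=1$, we have
\[
 \sum_sa_sb_s\le ij\sum_sw_s^2\le ijw,\qquad
 \delta\le(i-a_{s_0})+(j-b_{s_0})\le2\max(i,j)\,(1-w).
\]
So the family has codimension at least $ij(1-w)\ge\frac12\min(i,j)\,\delta>5\delta$ in the Grassmannian.
Hence the subspaces preserved by some member of the conjugacy class lie in a proper closed subset.
There are only countably many conjugacy classes of elements of finite order.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rigid}]
Stability follows from Proposition~\ref{pro:stable} and~(S1).

Suppose that $i\le10$, so that $n\ge2i+3$. By (S2) and (S3), it suffices to show that a product of $n$ linear
forms with algebraically independent coefficients has only scalar symmetries. A symmetry induces a projective
transformation $\phi$ that permutes the corresponding $n$ points of the dual space $\PP^{i-1}$.
It is determined by $i+1$ of the points and their images. So it is defined over the field generated by at most
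$2i+2$ of the points. By algebraic independence, a further point cannot be mapped to any of the other points.
Thus $\phi$ fixes a point that is generic over its field of definition, and $\phi$ is the identity.

Now let $i\ge11$. We use the description of determinantal representations by sheaves, cf.~\cite{Bea}.
Let $H\subseteq\PP^{i-1}$ be the hypersurface $\det A(x)=0$ and
\[
 \tilde H:=\{(x,v)\in\PP^{i-1}\times\PP^{n-1}\mid A(x)v=0\}.
\]
This is an intersection of $n$ general divisors of bidegree $(1,1)$. By the theorems of Bertini and Lefschetz,
it is smooth and irreducible of dimension $i-2\ge3$, and $\Pic\tilde H$ is freely generated by the two
hyperplane classes, cf.~\cite[\S3.1]{Laz}. The locus where $A(x)$ has corank $c$ is empty or has codimension
$c^2$ in $\PP^{i-1}$. Hence the projection identifies the corank one locus $H^\circ$ with an open subset
of $\tilde H$ whose complement has codimension at least two. The points of corank at least two are singular
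on~$H$. So $H^\circ$ is the smooth locus of $H$, the variety $H$ is normal, and $\Pic H^\circ=\Pic\tilde H$.

Let $\mathcal M$ and $\mathcal M'$ be the cokernels of $A,A^T\colon\Oh(-1)^n\to\Oh^n$. These are maximal
Cohen--Macaulay sheaves on $H$, so they are determined by their restrictions to $H^\circ$, which are line bundles.
On $H^\circ$, the bundle $\mathcal M'$ is dual to the kernel of $A$ and thus is the hyperplane class
of~$\PP^{n-1}$. Taking determinants in the exact sequence formed by $A$, its kernel, and its cokernel gives
$\mathcal M\ot\mathcal M'\simeq\Oh(n-1)$. So $\mathcal M$ and $\mathcal M'$ are the two generators of
$\Pic H^\circ/\langle\Oh(1)\rangle\simeq\Z$.

Let $\phi\in\Gl_i$ fix $\det A(x)$. It acts on this cyclic group, so $\phi^*\mathcal M$ is a twist of
$\mathcal M$ or of~$\mathcal M'$. The graded modules of sections of these three sheaves are presented by
$A(\phi x)$, $A(x)$, and $A(x)^T$. They all start in degree zero, so the twist is trivial.
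By the uniqueness of minimal free resolutions,
\[
 A(\phi x)=PA(x)Q\qquad\mbox{or}\qquad A(\phi x)=PA(x)^TQ
\]
with $P,Q\in\Gl_n$. This defines an element $\theta\in\Theta$ that preserves the span of $A_1,\ldots,A_i$.

By (S2), $\phi$ has finite order. So some even power of $\theta$ is given by a pair $(P',Q')$ with
$P'A(x)Q'=A(x)$. Then $P'$ induces an automorphism of the line bundle $\mathcal M$ on~$H^\circ$.
Since $H^\circ$ carries only constant functions, $P'$ is scalar, and hence so is~$Q'$.
Thus $\theta$ has finite order. By Lemma~\ref{le:grass} it is trivial, and therefore $\phi$ is scalar.
\end{proof}

For a closed $\Sl_i$-orbit, one passes from the orbit to its closure under $\Gl_i$ by adding columns of
length~$i$, cf.~\cite[Prop.~4.4.1]{BLMW}. The next result extends this idea to partitions with more than $i$ rows.

\begin{proposition}\label{pro:columns}
Let $3\le i\le L$ and $E\omega_i\in S(\Det_n)$ with $E>0$. If $\ell(\la)\le L$ and $|\la|\equiv0\bmod n$,
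then $\la+\kappa E\omega_i\in S(\Det_n)$ for all sufficiently large~$\kappa$.
\end{proposition}

\begin{proof}
Let $p$ be a nonzero invariant of weight $E\omega_i$ on~$X_i$. By Proposition~\ref{pro:rigid} and
Lemma~\ref{le:cofactor}, there is a stable form $f_0=\det A(x)\in X_i$ with stabilizer $\mu_n$ such that
$p(f_0)\ne0$ and $\dim C(A)\ge L$.

For a form $F\in X_L$, let $f$ be its restriction to $\C^i$. For $i<k\le L$, let $f_k$ be the restriction
of $\partial_kF$ to $\C^i$, and put
\[
 w_k:=\partial_1f\wedge\cdots\wedge\partial_if\wedge f_k\ \in\ \textstyle\bigwedge^{i+1}\Pol_{n-1}(\C^i).
\]
Consider the map $\Psi\colon F\mapsto(f,w_{i+1},\ldots,w_L)$, and let $\mathcal Y$ be the closure of $\Psi(X_L)$.
A block upper triangular matrix with identity blocks of sizes $i$ and $L-i$ fixes $f$ and adds a linear
combination of the $\partial_jf$ to each~$f_k$. So it does not change $\Psi(F)$. Moreover, $\Psi$ is equivariant
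for the group $M:=\Gl_i\times\Gl_{L-i}$, where $(a,b)\in M$ acts on the target from the right by
\[
 f\mapsto f\circ a,\qquad w_k\mapsto\det(a)\sum_lb_{lk}\,(w_l\circ a).
\]
Hence a nonzero highest weight vector for $M$ on $\mathcal Y$ pulls back to a nonzero highest weight vector
for $\Gl_L$ on $X_L$ of the same weight.

The derivatives $\partial_1f_0,\ldots,\partial_if_0$ lie in $C(A)$. They are linearly independent, because
$f_0$ has a finite stabilizer. So the space
\[
 W:=\partial_1f_0\wedge\cdots\wedge\partial_if_0\wedge C(A)
\]
has dimension at least $L-i$. If we extend $A$ by arbitrary matrices $A_{i+1},\ldots,A_L$, then the $f_k$ range
independently over~$C(A)$. Thus $\mathcal Y$ contains $\{f_0\}\times W^{L-i}$, and also the union $\mathcal Y_0$
of its $M$-translates. This union is a vector subbundle over the orbit of~$f_0$. By (S2), it is closed in the
affine variety $\mathcal Y_p:=\{y\in\mathcal Y\mid p(f)\ne0\}$.

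A scalar $\zeta\in\mu_n$ multiplies $w_k$ by $\zeta^{i+(n-1)(i+1)}=\zeta^{-1}$. Hence the map
$(a,w)\mapsto(f_0,w)\cdot(a,1)$ identifies $\mathcal Y_0$ with the quotient of $\Gl_i\times W^{L-i}$ by the action
$(a,w)\mapsto(\zeta a,\zeta w)$ of~$\mu_n$. Choose a basis of $W$ and view $w$ as a matrix with $L-i$ columns
and at least as many rows. The group $M$ acts on $(a,w)$ by right multiplication.
Let $\Delta_j$ denote the leading principal minor of size $j$, and put
\[
 \Phi(a,w):=\det(a)^{\la_i}\,\prod_{j=1}^{i-1}\Delta_j(a)^{\la_j-\la_{j+1}}\,
 \prod_{j=1}^{L-i}\Delta_j(w)^{\la_{i+j}-\la_{i+j+1}} .
\]
This is a nonzero highest weight vector for $M$ of weight~$\la$. It is homogeneous of degree
$|\la|\equiv0\bmod n$, so it descends to~$\mathcal Y_0$. Since $M$ is reductive, $\Phi$ lifts to a highest
weight vector of weight $\la$ in $\Oh(\mathcal Y_p)$. For large $\kappa$, the product of this lift with
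$p^\kappa$ lies in $\Oh(\mathcal Y)$. Its pullback to $X_L$ is nonzero and has weight $\la+\kappa E\omega_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holes}]
By Proposition~\ref{pro:stable} and (S2), there is a positive multiple $E$ of $n$ such that
$E\omega_j\in S(\Det_n)$ for $1\le j\le L$. Let $\ell(\la)\le L$ and $|\la|\equiv0\bmod n$.
Reducing the number of columns of each length modulo $E$, we write
\[
 \la=\rho+E\sum_{j=1}^L\kappa_j\omega_j,\qquad\kappa_j\in\N.
\]
The partition $\rho$ has size divisible by $n$ and belongs to a finite set. By Proposition~\ref{pro:columns},
there is a single $\kappa$ such that $\rho+\kappa E\omega_i\in S(\Det_n)$ for all these $\rho$ and all
$3\le i\le L$. If $\la_3>LE\kappa$, then $\kappa_i\ge\kappa$ for some $i\ge3$. In this case $\la$ is a sum of
elements of $S(\Det_n)$.

For arbitrary $\la_3$, we have $E\la\in S(\Det_n)$. Also, $\la$ is the difference of $\la+kE\omega_3$ and
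$kE\omega_3$, and both lie in $S(\Det_n)$ for large~$k$. So $\la$ lies in the saturation.
\end{proof}

Theorem~\ref{th:barrier} is the case $h=\per_m$, $N=m^2$ of the following result. It uses no property
of the permanent other than its degree and its number of variables.

\begin{theorem}\label{th:general}
Let $h\ne0$ be a form of degree $m\ge1$ in $N$ variables, and let $Z$ be the orbit closure of $Y^{n-m}h$.
Suppose that $n\ge\max(23,m+6)$ and $n^2\ge2N+9$. Then there is $c>0$ such that
\[
 \mult_\la(\Det_n)\ge c\,(\la_2+1)\,\mult_\la(Z)\qquad\mbox{for all }\la\in S(\Det_n).
\]
Consequently, there is $B$ such that every $\la$ with $\mult_\la(\Det_n)<\mult_\la(Z)$ either has $\la_2\le B$,
or is a hole of $S(\Det_n)$ with $\la_3\le B$.
\end{theorem}

\begin{proof}
Put $\ell:=N+1\le L$. The partitions in $S(Z)$ have at most $\ell$ rows~\cite[\S6.3]{BLMW} and size divisible
by~$n$. We claim that
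\begin{equation}\label{eq:compare}
 \delta_i(Z)+1\le\dim X_i-i^2\qquad(2\le i\le\ell).
\end{equation}
The variety $Z^{(i)}$ is the closure of the set of products $y^{n-m}h(u_1,\ldots,u_N)$, where $y$ and the $u_j$
are linear forms on~$\C^i$. A scalar can be moved between the two factors, so
\[
 \delta_i(Z)\le i-1+\min\Big\{iN,\binom{m+i-1}{i-1}\Big\}.
\]
For $i=2,3$ we use Lemma~\ref{le:cofactor}. The claim then follows from $m+3\le n-3$ and
$\binom{m+2}2+3\le\binom{n+2}2-9$, both of which hold for $n\ge m+6$.
For $4\le i\le\ell$, Theorem~\ref{th:RV} gives $\dim X_i=(i-2)n^2+2$, and therefore
\begin{align*}
 \dim X_i-i^2-\delta_i(Z)&\ge(i-2)(2N+9)+2-i^2-(iN+i-1)\\
 &=(i-4)(N+4-i)+1\ \ge\ 1 .
\end{align*}
This proves~\eqref{eq:compare}.

By \eqref{eq:compare} and Proposition~\ref{pro:stable}, we may apply Proposition~\ref{pro:growth}(2) to $\Det_n$
with $e_i:=\delta_i(Z)+1$. We apply Proposition~\ref{pro:growth}(1) to~$Z$. Up to a constant, the two bounds
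differ by the factor $\prod_{i=2}^\ell q_i(\la)=\la_2+1$. This proves the first assertion.

Now suppose that $\mult_\la(\Det_n)<\mult_\la(Z)$. If $\la\in S(\Det_n)$, then $\la_2<1/c$.
Otherwise, Theorem~\ref{th:holes} shows that $\la$ is a hole and that $\la_3$ is bounded.
\end{proof}

\begin{remark}
By Theorem~\ref{th:general}, asymptotic obstructions fail for $n\ge\sqrt2\,m+1$ even for a general form of degree
$m\ge16$ in $m^2$ variables, whose determinantal complexity is exponential in~$m$. By Theorem~\ref{th:exist},
the permanent reaches this universal limit up to an additive constant.
\end{remark}

Finally, we exhibit two infinite families which show that the first assertion of Theorem~\ref{th:holes} is sharp.

\begin{proposition}\label{pro:sharp}
No partition of the form $(a,b,1^{n-1})$ or $(a,b,c,1^{L-2})$ lies in $S(\Det_n)$.
In particular, $S(\Det_n)$ has holes with $n+1$ rows and arbitrarily long second row.
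\end{proposition}

\begin{proof}
Put $i:=2$ or $i:=3$, respectively. In both cases the partition has $\ell=\dim\Pol_{n-1}(\C^i)+1$ rows.
Let $\Phi$ be a highest weight vector of this weight on $\Pol_n(\C^\ell)$. It transforms by the determinant under
the group $\Gl_{\ell-i}$ of the last $\ell-i$ variables. In particular, it changes sign when two of them are exchanged.
If a coefficient $c_\alpha$ involves two of these variables, then every monomial of the given weight that contains
$c_\alpha$ is fixed by their exchange. So no such monomial occurs in~$\Phi$.

In the notation of the proof of Proposition~\ref{pro:columns}, $\Phi$ is therefore a polynomial in
$f,f_{i+1},\ldots,f_\ell$ that is alternating and multilinear in the~$f_k$. It does not change when a derivative
$\partial_jf$ is added to some~$f_k$. For general $f$, it is thus an alternating form in $\ell-i$ arguments on a
space of dimension $\ell-i-1$. Hence $\Phi=0$.
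\end{proof}

\end{document}
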